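\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{How Slowly Can a Given Permutation Be Homed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homing sorts a permutation by repeatedly moving some entry to its correct
position and shifting the entries that it passes. Elizalde and Winkler proved
that no permutation of $n$ entries allows more than $2^{n-1}-1$ steps, and that
super-exponentially many allow exactly that number.

We determine the largest possible number of steps for every individual
permutation, up to an absolute constant factor, in terms of its inversions. For
a random permutation, this number divided by $2^n$ converges in distribution to
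a positive, nonconstant limit. Finally, the number of permutations allowing
$2^{n-1}-1$ steps is asymptotic to a constant times
$n!\,2^{-n}n^{-37/32}\exp(2\sqrt{2n}-2^{5/4}n^{1/4})$, which proves a conjecture
of Prellberg.
\end{abstract}

\section{The Problem}

Write a permutation $\pi\in S_n$ as a row of values, and say that the value $x$
is \emph{home} when it occupies position $x$. A \emph{step} takes a value that is
not home and \emph{places} it: the value is removed and reinserted at its home,
and each entry that it passes shifts by one position. For example, placing 4 in
$41352$ gives $13542$, and dislodges the 3. Any sequence of steps is a
\emph{homing sequence}. The \emph{height} $h(\pi)$ is the greatest length of a
homing sequence that starts from $\pi$.

The maximum of $h$ over $S_n$ is $2^{n-1}-1$, but only an exponentially small
fraction of all permutations attain it. We ask how large the height is for a
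given permutation, how large it is for a typical one, and how many permutations
attain the maximum.

\section{History}

Homing originated with Cipra and Larson, as a variant of Conway's Topswops
\cite{G}. Larson guessed the bound $2^{n-1}-1$, and Elizalde and Winkler
\cite[Theorem 5.1]{EW} proved it by reading the pattern of displaced values as a
binary number with two ends. They also studied the set $M_n$ of permutations of
height $2^{n-1}-1$. They found a recurrence for its size, showed that this size
lies between the Bell number $B_{n-1}$ and $(n-1)!$, and recorded Prellberg's
conjecture that $|M_n|^{1/n}\sim n/(2e)$. Among the problems that they left open
is the behavior of the slowest homing of a random permutation.

Later work has concerned games in which the front entry is always the one placed.
McKinley \cite{McK} studied this restriction of homing, and Parlett \cite{P}
treated a family of games that includes both hers and Topswops. We know of no
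later progress on the three questions above.

Several of our tools have precedents. The chains of Section~\ref{sec:given}
replace the binary counters used by Wilf for Topswops \cite{G} and in \cite{EW}.
The tower-of-Hanoi sequence and the two-stage induction in that section come from
\cite{EW}. Our count of $M_n$ traps a recurrence between explicit sub- and
supersolutions, as Elvey Price, Fang and Wallner \cite{EFW} did for compacted
binary trees, and then closes the gap by an argument of Doeblin's type.

\section{Outline}

Section~\ref{sec:given} bounds $h(\pi)$ in terms of the inversions of $\pi$. One
bound contains the theorem of Elizalde and Winkler, and is strictly smaller
unless $n$ precedes 1. A second is within a constant factor of the truth for
every $\pi$. Section~\ref{sec:random} proves the limit law for random
permutations, and Section~\ref{sec:count} finds the asymptotic size of $M_n$.
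Section~\ref{sec:final} lists what remains unknown, and the Appendix contains
three deferred proofs. The only result that we assume from \cite{EW} is the
recurrence~(\ref{eq:rec}).

\section{Slow Homing from a Given Permutation}\label{sec:given}

If $w<u$ and $u$ stands to the left of $w$, we call $I=[w,u]$ an \emph{inversion
interval}, of length $|I|=u-w$. It is \emph{maximal} if no other inversion
interval contains it. Define
$$
\Phi(\pi)=\max\Big\{\sum_t 2^{|I_t|}: I_1,I_2,\dots
\mbox{ are pairwise disjoint inversion intervals of }\pi\Big\}.
$$
This is easily computed in polynomial time by dynamic programming.

\begin{theorem}\label{thm:sum}
For every permutation $\pi$, we have $h(\pi)\le\sum_I(2^{|I|}-1)$, where $I$ runs
over the maximal inversion intervals of $\pi$.
\end{theorem}

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that, for every permutation $\pi$,
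$$\tfrac12\Phi(\pi)\le h(\pi)\le C\,\Phi(\pi).$$
\end{theorem}

If $m\ge1$ intervals lie in $[1,n]$ and none contains another, each has length at
most $n-m$. Hence they satisfy
\begin{equation}\label{eq:anti}
\sum_I(2^{|I|}-1)\le m(2^{n-m}-1)\le 2^{n-1}-1,
\end{equation}
with equality throughout only for the single interval $[1,n]$. So
Theorem~\ref{thm:sum} implies the bound of \cite{EW}. It can still be wasteful:
for $D{+}1,1,D{+}2,2,\dots,2D,D$ it gives about $D2^D$, whereas $\Phi=2^D$.

Call a value \emph{early} if it is to the left of its home, and \emph{late} if it
is to the right. An \emph{up-step} places an early value and a \emph{down-step}
places a late one. A value can become early only by being dislodged from home by
an up-step of a larger value. Reflecting both positions and values exchanges up
with down and early with late, and we often use this symmetry.

Fix a homing sequence and a step that places $x$. If $x$ was home at some earlier
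moment, the \emph{parent} of the step is the step that last dislodged $x$.
Otherwise the step is a \emph{root}. Thus the parent of an up-step is an up-step
of a larger value. A root together with its descendants is a \emph{family}. The
\emph{chain} of a step is the set of values placed by it and by its ancestors.

\begin{lemma}\label{lem:chain}
Different steps have different chains. Consequently, if a set of steps is closed
under taking parents and places only values from a set $S$, it has fewer than
$2^{|S|}$ members.
\end{lemma}

\begin{proof}
At most one root places a given value, and at most one child of a given step does
so. An up-step can therefore be recovered by reading its chain in decreasing
order, and a down-step by reading its chain in increasing order.

Suppose that an up-step and a down-step both have chain $\{x_1<\dots<x_k\}$. Until
one of them occurs, let $x_i$ be the next value that the up-step's line of descent
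will place, and let $x_j$ be the corresponding value for the down-step. Then $x_i$
is early and $x_j$ is late, so $i\ne j$. At the start $i=k$ and $j=1$, and a step
changes at most one of these indices, by one. Hence $i>j$ throughout. But just
before the first of the two steps, either $i=1$ or $j=k$, a contradiction.
\end{proof}

In particular, homing terminates. A run of consecutive steps will be called a
\emph{period}. It is itself a homing sequence, so Lemma~\ref{lem:chain} applies to
it, with chains cut off at its beginning.

A step is \emph{pending} at a given time if it has not yet occurred but its
parent, if any, has. A pending step is the next placement of its value. Let
$\mu(x)$ be the least value at or to the right of $x$. The \emph{reach} of a
pending up-step of $x$ is the interval $[\mu(x),x]$. The reach of a pending
down-step is defined symmetrically.

\begin{lemma}\label{lem:reach}
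A reach is an inversion interval of the current permutation, with late left end
and early right end. It never grows. When a step occurs, the reaches of its
children lie inside its own last reach.
\end{lemma}

\begin{proof}
Let $x$ be early, in position $p$. The values $1,\dots,p$ cannot all precede it,
so $\mu(x)\le p<x$. Both $x$ and all values below $\mu(x)$ precede $\mu(x)$, which
is therefore late.

For any value $x$, a step that does not place $x$ could decrease $\mu(x)$ only by
carrying some $v<\mu(x)$ upward past $x$. But $1,\dots,v$ all precede $x$, so $x$
is beyond position $v$ and is not passed. Finally, if an up-step of $x$ dislodges
$v$, then $v<x$, and $\mu(v)\ge\mu(x)$ just before the step.
\end{proof}

The \emph{range} of a set of families is the smallest interval that contains the
reaches of its pending steps. By Lemma~\ref{lem:reach} the range never grows, it
contains every value that these families will place, and neither of its ends is
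home.

\begin{lemma}\label{lem:range}
A set of families whose range has length $\ell$ has at most $2^\ell-1$ steps left.
\end{lemma}

\begin{proof}
Until these families place an end of the present range, they place only its
$\ell-1$ interior values, and so make at most $2^{\ell-1}-1$ steps. The step that
places an end either is their last or shortens the range. By induction, at most
$2^{\ell-1}-1$ steps follow it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Assign each family to a maximal inversion interval that contains the initial reach
of its root. Apply Lemma~\ref{lem:range} to the families assigned to each
interval.
\end{proof}

Theorem~\ref{thm:order} needs two more lemmas. The positions $y,\dots,y+k$ form a
\emph{tower of order $k$} if they hold the values $y+1,\dots,y+k$, none of them
late, and one other entry $*$, the \emph{marker}.

\begin{lemma}\label{lem:hanoi}
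A tower of order $k$ has $2^k$ arrangements. There is a sequence of $2^k-1$ steps,
placing only $y+1,\dots,y+k$, that visits all of them, starting from
$(y{+}1,\dots,y{+}k,*)$ and ending at $(*,y{+}1,\dots,y{+}k)$.
\end{lemma}

\begin{proof}
Taken in increasing order, each value has two available positions. For the
sequence, run the one of order $k-1$ with $y+k$ as marker, place $y+k$, and run it
again with $*$ as marker. No value becomes late, and no arrangement repeats
because homing terminates.
\end{proof}

The next lemma says that families with overlapping ranges obstruct one another.

\begin{lemma}\label{lem:window}
Consider a set of families of up-steps whose initial ranges have length at most
$D$ and meet a fixed interval of length $D$. Together they have $O(2^D)$ steps.
\end{lemma}

\begin{proof}
Name each family by the value $u$ of its root. These values lie in an interval of
length $2D$, and each family has fewer than $2^D$ steps. Let $N_r$ be the number
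of families with at least $2^{D-r}$ steps. The total is at most
$\sum_{r\ge1}N_r2^{D-r+1}$, so it suffices to show that $N_r=O(r^2)$. This is
clear for $r\ge D/2$.

Let $r<D/2$. Select $m\ge N_r/(4r+4)$ of these large families whose roots differ
pairwise by at least $r+1$ and at most $D/2$. Let $u^*$ be the first of them to
complete $2^{D-r-1}$ steps. Up to that time every selected family $u$ has at least
$2^{D-r-1}$ steps left. By Lemma~\ref{lem:range}, its range $[Y_u,X_u]$ has length
at least $D-r$, so
$$u-r\le X_u\le u,\qquad u-D\le Y_u\le u-D+r.$$

Call $X_u$ \emph{blocked} for each selected $u<u^*$, and $Y_u$ blocked for each
selected $u>u^*$. These $m-1$ values lie in $[u^*-D,u^*]$. They are distinct,
because the roots are well spaced, the $X_u$ are early and the $Y_u$ are late. The
family $u^*$ cannot place a blocked value: $Y_u$ is late, and the next placement
of $X_u$ belongs to the family $u$.

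Each blocked value changes at most $r$ times. So the time in question splits into
at most $mr$ periods, in each of which the family $u^*$ places at most $D-m+2$
different values. Lemma~\ref{lem:chain} gives $2^{D-r-1}\le mr\,2^{D-m+2}$, whence
$m=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Among the families of up-steps, choose one whose initial range $I_1$ is longest,
and remove all those whose initial ranges meet $I_1$. Repeat this, as in Vitali's
covering lemma. The chosen ranges $I_1,I_2,\dots$ are disjoint inversion intervals
of $\pi$. By Lemma~\ref{lem:window}, the families removed with $I_t$ have
$O(2^{|I_t|})$ steps. So there are $O(\Phi(\pi))$ up-steps, and likewise for
down-steps.

For the lower bound, take an inversion interval $[w,u]$, and place values strictly
between $w$ and $u$ until all of them are home. Since $u$ still precedes $w$,
either $u$ is to the left of this block or $w$ is to its right; assume the former.
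Placing $u$ produces the first arrangement of a tower of order $u-w-1$.
Lemma~\ref{lem:hanoi} then brings the total to at least $2^{u-w-1}$ steps. The
relative order of the values outside $[w,u]$ has not changed, so disjoint
inversion intervals can be treated in turn.
\end{proof}

\section{Slow Homing from a Random Permutation}\label{sec:random}

A random permutation is likely to have an inversion interval of length $n-O(1)$,
so its height is of order $2^n$. More is true.

\begin{theorem}\label{thm:limit}
Let $\pi_n$ be uniformly random in $S_n$. Then $h(\pi_n)/2^n$ converges in
distribution to a random variable $\xi$ with values in $(0,\frac12]$, and
$\mathbb{E}\,h(\pi_n)\sim 2^n\,\mathbb{E}\,\xi$. The limit is not constant:
$\Pr(\xi\ge\frac14)\ge\frac12$, and $\Pr(\xi\le2^{-m})\ge\binom{2m}{m}^{-1}$ for
every $m\ge1$.
\end{theorem}

The theorem rests on a deterministic fact: a new middle value nearly doubles the
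height, wherever it is inserted. Put $c=\lceil n/2\rceil$.

\begin{theorem}\label{thm:double}
Let $\pi\in S_n$ be obtained from $\sigma\in S_{n+1}$ by deleting the value $c+1$
and renumbering. Then $h(\sigma)\ge2h(\pi)-O(1.99^n)$, with an absolute implied
constant.
\end{theorem}

Fix a longest homing sequence for $\pi$. Values up to $c$ are \emph{low}, and the
others are \emph{high}. An \emph{up-crossing} is a step that places a high value
$x$ from a position at most $c$. Its \emph{reward} is $2^k$, where $k$ is largest
such that, just before the step, positions $c-k,\dots,c$ form a tower with marker
$x$. If there is no such $k$, the reward is 0. Down-crossings and their rewards
are defined symmetrically. Let $W$ be the sum of all rewards.

\begin{lemma}\label{lem:simulate}
$h(\sigma)\ge h(\pi)+W$.
\end{lemma}

\begin{proof}
First place $v=c+1$ in $\sigma$, if necessary. The result is $\pi$ with a fixed
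point inserted. We imitate the homing sequence of $\pi$, keeping this relation
between the two permutations. A step that is not a crossing can simply be copied.

Suppose that an up-crossing brings the entry $e$ from position $c+1$ to position
$c$. Its copy leaves $v$ in position $c$ and $e$ in position $c+1$. Placing $v$
would restore the relation, and we do this if the reward is 0.

If the reward is $2^k$, the copied step leaves a tower on positions $c-k,\dots,c$
with marker $v$, in some arrangement $\mathcal A$. Follow the sequence of
Lemma~\ref{lem:hanoi} from $\mathcal A$ to its end, and then place $v$. This gives
the first arrangement of the tower, now with marker $e$. Follow the sequence again
as far as $\mathcal A$. The relation is restored, and we have made exactly $2^k$
extra steps. Down-crossings are symmetric.
\end{proof}

We must now show that the rewards account for nearly all steps. Let $P$ be the
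current set of late low values. A value can join $P$ only when a smaller one
leaves, so $\sum_{v\in P}2^{-v}$ decreases whenever $P$ changes. Thus fewer than
$2^c$ steps change $P$. Removing them splits the sequence into periods, called
\emph{epochs}, with at most one for each set $P$. An epoch contains no down-step
of a low value.

An entry is \emph{foreign} if it is in a position at most $c$ and is either high
or late. An up-crossing is \emph{tangled} if it shifts a foreign entry.

\begin{lemma}\label{lem:tangled}
An epoch contains $O(n^2\,1.8^{n/2})$ tangled up-crossings.
\end{lemma}

\begin{proof} See the Appendix. \end{proof}

\begin{lemma}\label{lem:account}
$h(\pi)\le W+O(1.99^n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain} there are $O(2^{n/2})$ up-steps of high values and
down-steps of low values. We will use only that $c=n/2+O(1)$. By symmetry, then,
it suffices to bound the number of up-steps of low values by the rewards of the
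up-crossings plus $O(1.99^n)$.

Consider a period inside the epoch of $P$ that has no tangled up-crossing. Each
up-crossing in it removes the rightmost foreign entry and brings a new entry to
position $c$. The new entry is high or belongs to $P$, so it is foreign. All other
foreign entries therefore persist, and can move only to the left. In particular,
the second foreign entry from the right is shifted fewer than $n$ times. Removing
those steps leaves at most $n$ \emph{quiet} periods, in each of which that entry
rests in some position $q$. If there is only one foreign entry, put $q=0$. If
there is none, all low values are home and there is nothing to count.

No step of a quiet period passes position $q$. The steps to its left place low
values outside $P$, so by Lemma~\ref{lem:chain} there are fewer than $2^{c-|P|}$
of them.

Positions $q+1,\dots,c$ hold one foreign entry and a fixed set of $c-q-1$ low
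values that are not late. These are the values $q+1,\dots,c$ with one exception,
say $y$. The values $q+1,\dots,y-1$, being neither late nor in positions up to
$q$, must be home. So throughout the quiet period, positions $y,\dots,c$ form a
tower of order $k=c-y\le c-|P|$ whose marker is the foreign entry. Every
up-crossing earns at least $2^k$. Before the first up-crossing, and after each
one until the next, fewer than $2^k$ steps take place inside the tower. Hence the
up-steps of low values in a quiet period exceed the rewards of its up-crossings by
at most $2\cdot2^{c-|P|}$.

Let $\tau_P$ be the number of tangled up-crossings in the epoch of $P$. The total
excess, including the steps that we removed, is
$$
O\Big(n\sum_{P\subseteq[1,c]}(\tau_P+1)2^{c-|P|}\Big)
=O\Big(n3^c+n2^c\sum_P\tau_P2^{-|P|}\Big).
$$
We have $\sum_P\tau_P<2^{n-c}$, since crossings counted here are up-steps of high
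values. By H\"older's inequality and Lemma~\ref{lem:tangled},
$$
2^c\sum_P\tau_P2^{-|P|}
\le2^c\Big(\sum_P\tau_P\Big)^{3/4}\Big(\max_P\tau_P\cdot\sum_P16^{-|P|}\Big)^{1/4}
=O\Big(n^{1/2}\big(2^7\cdot1.8\cdot\tfrac{17}{16}\big)^{n/8}\Big).
$$
Finally, $2^7\cdot1.8\cdot\frac{17}{16}=244.8<1.99^8$.
\end{proof}

Lemmas~\ref{lem:simulate} and~\ref{lem:account} together prove
Theorem~\ref{thm:double}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be independent and uniform on $[0,1]$.
Give each low value $i$ the key $a_i$ and each high value $n+1-j$ the key $b_j$,
and let $\pi_n$ list the values in increasing order of key. Then $\pi_n$ is
uniform, and it arises from $\pi_{n+1}$ as in Theorem~\ref{thm:double}. So the
numbers $\xi_n=h(\pi_n)/2^n$, which lie in $[0,\frac12]$, satisfy
$\xi_{n+1}\ge\xi_n-O(0.995^n)$. They therefore converge to a limit $\xi$, and so
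do their expectations.

If $b_j<a_i$, then $[i,n+1-j]$ is an inversion interval for all large $n$, and
Theorem~\ref{thm:order} gives $\xi\ge2^{-i-j}$. Thus $\xi>0$ almost surely, and
$\xi\ge\frac14$ when $b_1<a_1$. With probability $\binom{2m}{m}^{-1}$, all of
$a_1,\dots,a_m$ are less than all of $b_1,\dots,b_m$. Every inversion interval
then lies in $[1,n-m]$ or in $[m+1,n]$, and Theorem~\ref{thm:sum} with
(\ref{eq:anti}) gives $h(\pi_n)\le2^{n-m}$.
\end{proof}

\section{Counting Worst Cases}\label{sec:count}

Put
$$\Lambda_n=n^{-37/32}\exp\big(2\sqrt{2n}-2^{5/4}n^{1/4}\big).$$

\begin{theorem}\label{thm:count}
There is a constant $\kappa>0$ such that $|M_n|\sim\kappa\,n!\,2^{-n}\Lambda_n$.
In particular, $|M_n|^{1/n}\sim n/(2e)$.
\end{theorem}

Elizalde and Winkler \cite[Section 6]{EW} showed that
$|M_n|=\sum_{i+j=n}f_{i,j}$, where $f_{1,1}=1$, $f_{i,0}=f_{0,j}=0$, and
\begin{equation}\label{eq:rec}
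f_{i,j}=if_{i,j-1}+jf_{i-1,j}-(i-1)(j-1)f_{i-1,j-1}
\qquad(i,j\ge1,\ i+j\ge3).
\end{equation}
We call $(n,y)=(i+j,i-j)$ with $i,j\ge1$ a \emph{site} at \emph{time} $n$.
Functions on sites are taken to vanish elsewhere. Set
$g(n,y)=4^n\,i!\,j!\,f_{i,j}/n!^2$, so that
\begin{equation}\label{eq:binomial}
|M_n|=\frac{n!}{2^n}\sum_i2^{-n}\binom ni\,g(n,2i-n).
\end{equation}
The recurrence becomes $\LL g=0$ at times greater than 2, where
$$
\LL w(n{+}1,y)=\frac{(n+1)^2}{(n+1)^2-y^2}\,w(n{+}1,y)
+\frac{(n-1)^2-y^2}{n^2}\,w(n{-}1,y)-w(n,y{+}1)-w(n,y{-}1).
$$

This equation has a comparison principle. Define the \emph{data} of $w$ at a site
to be the two numbers
$$
Uw(n,y)=w(n-1,y+1),\qquad Rw(n,y)=\frac{n^2}{n^2-y^2}\,w(n,y)-Uw(n,y).
$$
With $j=(n-y)/2$, direct substitution gives
\begin{equation}\label{eq:transfer}
\begin{split}
Uw(n{+}1,y{-}1)&=(1-y^2/n^2)\,(Uw+Rw)(n,y),\\
Rw(n{+}1,y{+}1)&=(1-y^2/n^2)\,(j^{-1}Uw+Rw)(n,y)+\LL w(n{+}1,y{+}1).
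\end{split}
\end{equation}
The remaining data are $Uw=0$ at sites with $j=1$, and $Rw=\LL w$ at sites with
$i=1$. Write $w\preceq w'$ at time $n$ if the data of $w$ are at most those of
$w'$ at every site of that time. By (\ref{eq:transfer}), if $w\preceq w'$ at time
$N$ and $\LL w\le\LL w'$ at all later times, then $w\preceq w'$ at all later
times. The same equations show that $g\succeq0$, and that $Ug>0$ wherever $j\ge2$.

Let $P_Nw$ be the function that has the data of $w$ at time $N$ and is annihilated
by $\LL$ at later times. Regard $\Lambda$ as a function on sites that does not
depend on $y$. Write $w\sqsubseteq w'$ if, for every $\eta>0$, we have
$w\preceq w'+\eta\Lambda$ at all sufficiently large times.

Our approximate solution is
$$
\phi(n,y)=\Lambda_n\exp\Big(-\alpha z^2-n^{-1/4}
\big(\tfrac9{16}\alpha^2z^2+\tfrac18\alpha^3z^4\big)\Big),
\qquad z=\frac{y}{n^{5/8}},\quad\alpha=2^{-1/4}.
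$$
Call the region $|z|\le\log n$ the \emph{bulk}. Uniformly in the bulk, for
$w=\phi$ and for $w=\Lambda$,
\begin{equation}\label{eq:data}
Uw\sim w,\qquad Rw\sim\sqrt{2/n}\;w.
\end{equation}
Outside the bulk, $\phi$, its data and $\LL\phi$ are $O(n^{-A}\Lambda_n)$ for
every $A$. Also $R\Lambda\ge n^{-1/2}\Lambda$ at all sites of large time. In
particular $0\sqsubseteq\phi$, and $\pm\phi\preceq2\Lambda$ at large times.

The next two lemmas say that $\phi$ is nearly preserved by the evolution, and that
positive data spread out.

\begin{lemma}\label{lem:barrier}
There is a constant $C_0$ such that, for all large $N$,
$$
(1-3N^{-1/8})\phi\sqsubseteq P_N\phi\sqsubseteq(1+3N^{-1/8})\phi
\qquad\mbox{and}\qquad P_N\Lambda\sqsubseteq C_0\phi.
$$
\end{lemma}

\begin{lemma}\label{lem:spread}
There is a constant $c_0>0$ with the following property for all large $N$. Suppose
that $w\succeq0$ at time $N$, and that $Uw\ge\Lambda_N$ on at least half of the
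sites of time $N$ with $|z|\le1$. Then $c_0\phi\sqsubseteq P_Nw$.
\end{lemma}

Both are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
At a fixed large time, some positive multiple of $g$ satisfies the hypothesis of
Lemma~\ref{lem:spread}, and $g$ is $\preceq$ some multiple of $\Lambda$. So there
is a largest $a$ with $a\phi\sqsubseteq g$ and a smallest $b$ with
$g\sqsubseteq b\phi$, and $0<a\le b<\infty$.

Suppose that $a<b$. Given $\eta>0$, both
$$p=g-a\phi+\eta\Lambda\qquad\mbox{and}\qquad q=b\phi+\eta\Lambda-g$$
are $\succeq0$ at every large time $N$. Their sum is $(b-a)\phi+2\eta\Lambda$.
Hence one of $Up,Uq$ is at least $(b-a)\Lambda_N/6$ on half of the sites with
$|z|\le1$. If it is $Up$, the two lemmas give
$$
g=P_Np+aP_N\phi-\eta P_N\Lambda\sqsupseteq
\big(a+\tfrac16c_0(b-a)-3aN^{-1/8}-C_0\eta\big)\phi.
$$
For small $\eta$ and large $N$ this contradicts the choice of $a$. If it is $Uq$,
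the same argument contradicts the choice of $b$.

So $a=b$, and $g(n,y)=a\phi(n,y)+o(\Lambda_n)$ uniformly in $y$. The binomial
weights in (\ref{eq:binomial}) are concentrated on $|y|\le n^{9/16}$, where
$\phi\sim\Lambda_n$, and $0\le\phi\le\Lambda_n$ everywhere. The theorem follows
with $\kappa=a$.
\end{proof}

\section{Conclusions}\label{sec:final}

The time that can be wasted in homing is governed by long inversions, and
inversions whose intervals overlap cannot all be exploited. For a typical
permutation, poor choices can cost a positive fraction of the worst case, although
only a proportion $2^{-n+o(n)}$ of permutations allow the worst case itself.

We have not found an exact formula for $h(\pi)$, and we do not know whether it can
be computed in polynomial time. Our proofs establish that the law of $\xi$ and the
constant $\kappa$ exist, but give neither in closed form. The questions of
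\cite{EW} about the fastest homing, and about random homing, of a random
permutation are not addressed here.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tangled}]
For $k\ge c$, call a period \emph{$k$-closed} if it contains no down-step of a
value at most $k$, and no up-step from a position at most $k$ to a position beyond
$k$. Let $A_k$ be the greatest number of tangled up-crossings in such a period.
Then $A_c=0$.

In a $k$-closed period only up-steps affect positions $1,\dots,k$, so no entry
there becomes late. Entries there that are late or exceed $k$ cannot be placed and
move only to the left. At most $n^2$ steps shift such entries.

Any other tangled up-crossing requires two values from $(c,k]$ to be in positions
at most $c$. It therefore requires at least two \emph{strangers}, meaning entries
whose positions lie in $(c,k]$ but whose values do not. A stranger is late or
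exceeds $k$, so it cannot be placed, and no new strangers appear.

Let $v$ be the second stranger from the right at the start of the period, if there
is one. Its position is at most $k-1$, and once it has left $(c,k]$ at most one
stranger remains. While $v$ rests in a position $q>c$, the period is
$(q-1)$-closed. Thus
$$A_k\le n^2+\sum_{q=c+1}^{k-1}(A_{q-1}+1).$$
By induction, $A_k\le2n^2F_{k-c+1}=O(n^2\,1.62^{k-c})$, where $F_1=F_2=1$,
$F_3=2,\dots$ are the Fibonacci numbers.

Now take $k=c+\lfloor(n-c)/2\rfloor$. An epoch has no down-steps of low values. By
Lemma~\ref{lem:chain} it has fewer than $2^{k-c}$ down-steps of values at most
$k$, and fewer than $2^{n-k}$ up-steps of values above $k$. Removing these steps
leaves $O(2^{n/4})$ periods, each of them $k$-closed. The epoch therefore has
$O(n^2(2\cdot1.62)^{n/4})=O(n^2\,1.8^{n/2})$ tangled up-crossings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
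Put $\eps=n^{-1/4}$, and let $\tilde O$ suppress powers of $\log n$. Let
$\theta(n)$ be one of $1$, $n^{-1/8}$, $n^{-1}$ and $e^{-n^{1/4}}$. Since
$\theta(n-1)/\theta(n)=1+O(\eps^3)$, the estimates (\ref{eq:data}) also hold for
$\theta\phi$ and $\theta\Lambda$. At all sites, the data of $\theta\Lambda$ are
$(1+o(1))\theta$ times those of $\Lambda$.

Let $w=e^G$ be $\theta\phi$ or $\theta\Lambda$, extended to real arguments by its
formula, and let subscripts on $G$ denote partial derivatives. In the bulk,
$$
G_n=\sqrt2\,\eps^2+\tilde O(\eps^3),\qquad
G_{nn}=-\alpha^2\eps^6+\tilde O(\eps^7),\qquad G_y=\tilde O(n^{-5/8}).
$$
Up to factors $1+\tilde O(\eps^7)$, the coefficients of $w(n+1,y)$ and $w(n-1,y)$
in $\LL w$ are $e^V$ and $e^{-V-2\eps^4}$, where $V=z^2\eps^3+z^4\eps^6/2$.
Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\frac{\LL w(n+1,y)}{w(n,y)}
=\Big[(G_n+z^2\eps^3)^2-2\eps^4+3\alpha^2\eps^6\Big]
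-\Big[G_{yy}+G_y^2\Big]+\tilde O(\eps^7).
\end{equation}
For $w=\phi$ we have
$$
G_n+z^2\eps^3=\sqrt2\,\eps^2+(z^2-\alpha^3)\eps^3
+\big(\tfrac54\alpha z^2-\tfrac{37}{32}\big)\eps^4+\tilde O(\eps^5).
$$
Using $\sqrt2=2\alpha^2$ and $\alpha^4=\frac12$, we find that each bracket in
(\ref{eq:taylor}) equals
$$
(4\alpha^2z^2-2\alpha)\eps^5+\big(z^4+3\alpha^3z^2-\tfrac98\alpha^2\big)\eps^6
+\tilde O(\eps^7).
$$
Hence, in the bulk, the ratio (\ref{eq:taylor}) for $w=\theta\phi$ is
\begin{equation}\label{eq:phi}
\tilde O(\eps^7),\qquad-\big(\tfrac{\sqrt2}4+o(1)\big)\eps^6,\qquad
-\big(\tfrac{\sqrt2}2+o(1)\big)\eps^5
\end{equation}
for $\theta=1$, $n^{-1/8}$ and $e^{-n^{1/4}}$, respectively.

For $w=\theta\Lambda$ and $|z|\le1$, the ratio is
$2\sqrt2\,\eps^5(z^2-\alpha^3-\beta+o(1))$, where $\beta=0$ for $\theta=n^{-1}$
and $\beta=\frac14$ for $\theta=e^{-n^{1/4}}$. The exact expression for $\LL w$
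increases with $y^2$, because $w(n+1)/(n+1)^2>w(n-1)/n^2$ for large $n$. The terms
omitted at boundary sites only increase it further. Since $\alpha^3+\frac14<0.85$,
in both cases
\begin{equation}\label{eq:flat}
\LL w\ge-3\eps^5w\quad\mbox{for }|z|\le1,\qquad
\LL w\ge\tfrac14\eps^5w\quad\mbox{for all }|z|\ge1.
\end{equation}

Set $\psi=n^{-1}\Lambda-n^{-1/8}\phi$. Then $\LL\psi\ge|\LL\phi|$ at all large
times. Indeed, by (\ref{eq:phi}) and (\ref{eq:flat}), the second term of $\psi$
ensures this in the bulk and the first term ensures it outside. Also
$\psi+2N^{-1/8}\phi\succeq0$ at time $N$. The comparison principle gives
$$\pm(P_N\phi-\phi)\preceq\psi+2N^{-1/8}P_N\phi$$
at all later times. As $\pm\psi\sqsubseteq0$, the first assertion follows.

Next let $\chi=e^{N^{1/4}-n^{1/4}}(\Lambda-C_1\phi)$. If the constant $C_1$ is
large enough, (\ref{eq:phi}) and (\ref{eq:flat}) show that $\LL\chi\ge0$ at all
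large times, with a threshold independent of $N$. At time $N$ we have
$\Lambda\preceq2\chi+4C_1\phi$. Therefore
$P_N\Lambda\preceq2\chi+4C_1P_N\phi\sqsubseteq5C_1\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $\phi^*=\phi-\Lambda/(2C_0)$. By Lemma~\ref{lem:barrier},
$\phi/3\sqsubseteq P_{N'}\phi^*$ for all large $N'$. At large times
$\phi^*\preceq2\Lambda$, and there is a constant $K$ such that the data of
$\phi^*$ are nonpositive for $|z|>K$. Put $T=\lceil N^{3/4}\rceil$ and $N'=N+T$.
It suffices to show that, at time $N'$ and for $|z|\le K$, the data of $P_Nw$ are
at least a positive constant times those of $\Lambda$.

Iterating (\ref{eq:transfer}) expresses these data as sums over paths, with
$U$-moves $y\to y-1$ and $R$-moves $y\to y+1$. Fix a starting site at time $N$
with $|z|\le1$ and a final site at time $N'$ with $|z|\le K$. A path between them
has $A$ $R$-moves and $B$ $U$-moves, where $A+B=T$ and $A-B=O(N^{5/8})$. It
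contributes to $U$ or to $R$ according to its last move. Its coefficient on the
initial value of $Uw$ is a product of factors $1-y^2/n^2$, one for each move, and
factors $1/j$, one for each maximal run of $R$-moves.

Let $x=\sqrt{2AB/N}=T/\sqrt{2N}+O(1)$. Then $x\asymp N^{1/4}$ and
$e^{2x}\asymp\Lambda_{N'}/\Lambda_N$. We keep only the paths with $k$ runs of
$R$-moves, where $|k-x|\le\sqrt x$. Since $j=N/2+O(T)$, the factors $1/j$ have
product $\asymp(2/N)^k$. For each $k$, the numbers of paths ending with a $U$-move
and with an $R$-move are
$$\binom{A-1}{k-1}\binom Bk\qquad\mbox{and}\qquad\binom{A-1}{k-1}\binom B{k-1}.$$

These binomial coefficients count the choices of the break points among the
$R$-moves and among the $U$-moves. Because $k^2=o(T)$, a uniform choice of either
set agrees with probability $1-o(1)$ with a sample of independent uniform points.
By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW}, the empirical
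distribution function of $k$ independent samples differs somewhere from the true
one by more than $t$ with probability $O(e^{-2kt^2})$. So for at least half of the
paths of each kind, both sets of break points lie within $O(T/\sqrt k)=O(N^{5/8})$
of equal spacing. Such a path stays in $|y|=O(N^{5/8})$, and the product of its
$T$ factors $1-y^2/n^2$ is bounded below by a positive constant.

By Stirling's formula, the total coefficient of the paths ending with a $U$-move
is therefore at least a constant times
$$
\sum_{|k-x|\le\sqrt x}\frac kA\cdot\frac{x^{2k}}{k!^2}
\asymp N^{-1/2}\,\frac{e^{2x}}{\sqrt x}\asymp N^{-5/8}\,\frac{\Lambda_{N'}}{\Lambda_N}.
$$
For paths ending with an $R$-move there is a further factor
$k/(B-k+1)\asymp N^{-1/2}$. Summing over the $\Theta(N^{5/8})$ starting sites at
which $Uw\ge\Lambda_N$, and comparing with (\ref{eq:data}), gives the required
bounds.
\end{proof}

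\end{document}
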